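\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\dle}{\mathrel{\dot\le}}
\newcommand{\dge}{\mathrel{\dot\ge}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Blind MIMOME Wiretap Networks with Delayed CSIT:\\ Any Number of Receivers and Any Message Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with $m$ antennas serves $K$ receivers with $n$ antennas each, and has a confidential message for every subset of them. It learns the receivers' channels only after they have changed, and it never learns the channels of the eavesdroppers, who have up to $e$ antennas. The secure degrees of freedom (SDoF) of this network were determined by Lashgari and Avestimehr for one receiver. We give an explicit formula that determines the entire $(2^K-1)$-dimensional SDoF region to within universal constant factors, for all $K$, $m$, $n$ and $e$. When $e/m$ is bounded away from one, the formula becomes exact as the share of receive dimensions that each receiver uses for data tends to zero. In particular, two transmit antennas suffice to multicast a secret to any number of single-antenna receivers with $1/5$ SDoF against single-antenna eavesdroppers, and for $m\ge 2e$ the SDoF of secure multicast is asymptotic to $n/\ln\min(K,e/n)$. With no eavesdropper, the formula gives the DoF region of the Maddah-Ali--Tse broadcast channel with general message sets to within a factor $5/2$. The scheme groups past time slots according to their channel values. The converse shows that a blind eavesdropper decodes a layer of leading digits of the whole transmitted sequence.
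\end{abstract}

\section{Introduction}

In the wiretap channel \cite{Wyner}, a multi-antenna transmitter can make the secret rate grow with its power by sending artificial noise in directions that the legitimate receiver does not hear \cite{Goel}. This requires current channel state information at the transmitter (CSIT). Under fast fading the legitimate receiver's reports are out of date, and an eavesdropper sends no reports.

Maddah-Ali and Tse \cite{MAT} showed that outdated CSIT still increases the degrees of freedom (DoF) of a broadcast channel. Yang, Kobayashi, Piantanida and Shamai \cite{Yang} found the secure DoF (SDoF) of the MIMO wiretap channel when both channels are reported with delay. Lashgari and Avestimehr \cite{LA} solved the \emph{blind} case, in which the eavesdroppers' channels are never reported, for all antenna configurations. Their theorem concerns one legitimate receiver and one message.

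A network has many receivers, and a confidential message often has a large audience. With exact knowledge of the legitimate channels, artificial noise can be aligned at all members of an audience \cite{Khisti}. The delayed-CSIT scheme of \cite{LA} has no obvious counterpart, because it masks the message with noise that the receiver overheard earlier, and different receivers overhear different noise. The multiuser secrecy results with delayed CSIT that we know of \cite{Yang,YK,Seif} concern private messages.

Even without secrecy, little is known about multicast messages. The DoF region with one message per subset of receivers was introduced in \cite{MAT}. That paper finds the total DoF of the messages with audiences of a fixed size $j$, provided $m\ge K-j+1$. Other exact results cover two users and certain three-user cases \cite{VV,WV}, and audiences of size $K-1$ \cite{Zhang}. We know of no constant-factor characterization of the general region.

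This paper gives one, with or without eavesdroppers, and shows that it is asymptotically exact in large networks. The answer is a harmonic sum of the receivers' demands. The $\lfloor e/n\rfloor$ busiest receivers are charged for everything they want, as though they shared no messages. The later terms come from the greedy algorithm for set cover, which charges each message only once. Thus the number of eavesdropper antennas determines how many receivers must be served separately.

The scheme first sends the messages under artificial noise. After the channels are reported, it adds up earlier transmit vectors whose channel matrices agree with a common matrix except for one sign each. One equation in such a sum gives each receive antenna a symbol that it wants, whatever the demands of the others. The sum is masked and these equations are delivered at a cost that is logarithmic in the dimension of the sum and independent of $K$. Matching channel states through sign changes is the idea of ergodic interference alignment \cite{Nazer}, which was combined with delayed feedback in \cite{Kang}. The harmonic recursion used for delivery is modelled on \cite{MAT}.

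The converse needs more than the Least Alignment Lemma of \cite{LA}, which compares the total dimensions seen by two receivers. Our Layer Lemma identifies what a blind receiver decodes. Its proof uses the aligned images method of Davoodi and Jafar \cite{DJ}. Its statement is an entropy analogue of Rado's rank formula \cite{Rado} and of the dimension profiles of Falconer and Howroyd \cite{FH}. We combine it with the chain of enhanced receivers from \cite{MAT,VV}.

We do not obtain the exact region of each finite network, and we have not optimized the constants. We assume Rayleigh fading, whereas \cite{LA} assumes bounded coefficients.

{\bf Notation.} $\log$ is to base 2, $[x]^+=\max(x,0)$, and $H_j=1+\frac12+\dots+\frac1j$ with $H_0=0$. The floor of a complex vector is taken in every real and imaginary part. The symbol $^*$ denotes conjugate transpose. Constants in $O(\cdot)$ may depend on the network and on the scheme, but not on the power or the block length.

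\section{System Model and Main Results}

The transmitter has $m$ antennas. Each of the $K$ legitimate receivers has $n\le m$ antennas.\footnote{Receive antennas beyond the $m$th only reduce noise. If $e\ge m$, no positive SDoF is achievable even for $K=1$ \cite{LA}.} There are finitely many eavesdroppers, and the largest has $e<m$ antennas. The case $e=0$ means that there is none. At time $t$, receiver $k$ and the largest eavesdropper observe
\begin{equation}
y_k(t)=G_k(t)x(t)+\nu_k(t),\qquad y_0(t)=F(t)x(t)+\nu_0(t).
\end{equation}
All channel and noise entries, including those of the other eavesdroppers, are i.i.d.\ $\mathcal{CN}(0,1)$. We write $\mathcal G$ for all channel matrices in the block. Every receiver and every eavesdropper knows $\mathcal G$. At time $t$ the transmitter knows only the matrices $G_k(t')$ with $t'<t$.

For each nonempty $A\subseteq\{1,\dots,K\}$ there is a message $W_A$, wanted by all receivers in $A$. The messages are independent and uniform. We write $W$ for all of them, and $W_{(S)}$ for those wanted by at least one receiver in $S$.

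\begin{definition}
A code of length $N$ forms $x(t)$ from $W$, private randomness and the past legitimate channels, subject to $\sum_t\E\|x(t)\|^2\le NP$. Receiver $k$ estimates $W_{(k)}$ from $(y_k^N,\mathcal G)$.
\end{definition}

\begin{definition}
A vector $d=(d_A)$ is achievable if for every $P$ there are codes with error probability tending to zero as $N\to\infty$, such that
\begin{equation}\label{eq:def}
\liminf_{P\to\infty}\liminf_{N\to\infty}\frac{H(W_A)}{N\log P}\ge d_A\ \text{ for all }A,\qquad
\limsup_{P\to\infty}\limsup_{N\to\infty}\frac{I(W;y_0^N|\mathcal G)}{N\log P}=0.
\end{equation}
The \emph{delivery time} of $d$ is $\tau(d)=\inf\{t>0: d/t\text{ is achievable}\}$. The SDoF region is $\{d:\tau(d)\le1\}$.
\end{definition}

Every other eavesdropper is statistically equivalent to a part of the largest one, so \eqref{eq:def} protects against all of them. Put
\[
\kappa=\lfloor e/n\rfloor .
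\]
Our scheme also hides each message from small coalitions of legitimate receivers outside its audience:
\begin{equation}\label{eq:coal}
\limsup_{P\to\infty}\limsup_{N\to\infty}\frac{I(W;y_S^N|W_{(S)},\mathcal G)}{N\log P}=0\qquad\text{whenever }|S|\le\kappa .
\end{equation}

To state the result, let $\ell_k=\sum_{A\ni k}d_A$ be the \emph{load} of receiver $k$. Number the receivers so that $\ell_1\ge\dots\ge\ell_K$.

The \emph{greedy order} $\pi$ is defined as follows. Among the receivers not yet chosen, $\pi(j)$ has the largest total demand for messages wanted by none of $\pi(1),\dots,\pi(j-1)$. Ties are broken arbitrarily. The \emph{position} of a message is $p(A)=\min\{j:\pi(j)\in A\}$, and we put $r_j=\sum_{A:p(A)=j}d_A$. By construction,
\begin{equation}\label{eq:greedy}
\sum_{A\ni k,\ p(A)\ge j}d_A\le r_j\qquad\text{for all }k,j.
\end{equation}
Hence $\ell_1=r_1\ge r_2\ge\cdots$. Also $r_j\le\ell_j$, because each of $\pi(1),\dots,\pi(j)$ has load at least $r_j$. Finally, define
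\begin{equation}\label{eq:T}
z_j=\begin{cases}\ell_j,&j\le\kappa,\\ r_j,&j>\kappa,\end{cases}
\qquad \omega(j)=\frac1{\min(jn,\,m-e)},\qquad
T(d)=\sum_{j=1}^K z_j\,\omega(j).
\end{equation}

\begin{theorem}\label{main}
Let $K$, $n\le m$, $e<m$ and $d\ne0$ be arbitrary.
\begin{enumerate}
\item[(a)] The delivery time satisfies $\frac14T(d)\le\tau(d)\le9\,T(d)$.
\item[(b)] Let $\xi=\frac m{m-e}$ and $\delta=\frac{\xi\,\ell_1}{n\,T(d)}$. If $\delta\le1$, then
\[
\Big|\frac{\tau(d)}{T(d)}-1\Big|\le\delta\Big(10+\ln\frac1\delta\Big).
\]
\item[(c)] If $e=0$, then $T(d)\le\tau(d)\le\frac52T(d)$.
\end{enumerate}
The same statements hold if \eqref{eq:coal} is added to the definition of achievability.
\end{theorem}

On the surface $T(d)=1$ we have $\delta=\xi\ell_1/n$, and $\ell_1/n$ is the fraction of its dimensions that the busiest receiver uses for data. When $\xi$ is bounded, part (b) therefore locates the boundary of the region up to a factor $1+o(1)$ wherever this fraction is small. The error is uniform over all networks and message sets. Two special cases follow by substitution.

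\begin{corollary}[Secure multicast]
Suppose that there is one message, wanted by all $K$ receivers, and let $k_0=\min(K,\max(\kappa,1))$. Its SDoF lies between $\frac19$ and $4$ times $1/\sum_{j\le k_0}\omega(j)$. If $m\ge2e$, it equals $(1+o(1))\,n/\ln k_0$ as $k_0\to\infty$.
\end{corollary}

So once the audience has as many antennas as the eavesdropper, enlarging it costs at most a constant factor. The logarithmic loss against large eavesdroppers does not occur for one receiver. There the SDoF is $n/2$ for all $e\ge n$ and $m\ge e+n$ \cite{LA}.

\begin{corollary}[Multigroup multicast]
Suppose that the receivers form $g\ge\kappa$ disjoint groups of arbitrary sizes, with one message per group and equal rates. As $\xi/\ln g\to0$, the sum SDoF equals
\[
(1+o(1))\,g\Big/\sum_{j=1}^g\frac1{\min(jn,\,m-e)} .
\]
\end{corollary}

For $e=0$ and $n=1$ this is the outer bound of \cite{MAT} for $g$ single users. Asymptotically, each of those users can be replaced by an arbitrarily large audience at no cost.

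\section{Proof of Achievability}

The scheme is linear, and an outer code is added at the end. Information symbols and artificial noise symbols are independent $\mathcal{CN}(0,cP)$ variables. Every transmitted entry will be a combination of boundedly many symbols with bounded coefficients, so a small constant $c$ meets the power constraint.

We replace $d$ by a large multiple of itself, and ignore additive terms in the duration that do not grow with this multiple. Time is counted in \emph{batches} of $N_0$ slots. For each $P$ we take $N_0$ large and divisible by $m!$.

\subsection{Labels and Matching}

Stack $G_1(t),\dots,G_K(t)$ into a $Kn\times m$ matrix, and round its real and imaginary parts toward zero to multiples of $P^{-1/2}$. Call the result the \emph{label} of slot $t$. Labels are i.i.d.\ on a countable set. Their law $\mu$ is invariant under changing the sign of any entry.

We index receive antennas by $a\in\{1,\dots,Kn\}$ and write $\lambda_a$ for row $a$ of a label $\Lambda$. If $x$ is sent in a slot with label $\Lambda$, antenna $a$ observes $\lambda_ax+O(1)$. Here $O(1)$ denotes a term of bounded variance given $\mathcal G$. A vector in $\mathbb C^v$ is sent from the first $v$ antennas and is regarded as an element of $\mathbb C^m$.

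A list of labelled entries is \emph{typical} of size $\alpha N_0$ if the numbers $N_\Lambda$ of entries with each label satisfy
\[
\sum_\Lambda|N_\Lambda/N_0-\alpha\mu(\Lambda)|\to0\quad\text{in probability as }N_0\to\infty .
\]
For entries that carry $j$ labels we use the same definition with the product law $\mu^j$. A batch is typical by the law of large numbers.

Finitely many typical lists of the same size can be \emph{matched}. This means forming tuples that contain one entry from each list, all with the same label, so that only $o(N_0)$ entries are left over. The lists need not be independent. Leftover entries are dropped and spare slots stay silent. All matchings follow fixed rules applied to past labels, so the transmitter and the receivers know them.

\subsection{Delivering One Equation to Every Antenna}

\begin{lemma}\label{deliver}
Suppose that the transmitter holds a typical list of $N_0$ pairs $(s,\Lambda)$ with $s\in\mathbb C^v$ and $v\le m$. Let $w=\lceil v/n\rceil$. In $1+H_{w-1}$ batches it can convey $\lambda_as$, up to noise, to every antenna $a$, for all but $o(N_0)$ entries. The transmitted signals depend only on the vectors $s$ and on labels.
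\end{lemma}

\begin{proof}
A \emph{$j$-request} is a vector $s$ with $j$ labels $\Lambda^1,\dots,\Lambda^j$. It is served when every antenna $a$ knows $\lambda_a^1s,\dots,\lambda_a^js$. We start with $N_0$ 1-requests. We show that $N_0/j$ slots reduce a typical list of $N_0/j$ $j$-requests to a typical list of $N_0/(j+1)$ $(j+1)$-requests.

Send each vector once, and append the label of that slot to its labels. The new label is independent of the past, so the list is typical for $\mu^{j+1}$. Split it into $j+1$ typical lists of equal size. In list $i$, move the new label to place $i$. This preserves typicality because $\mu^{j+1}$ is exchangeable.

Now match the $j+1$ lists. A matched tuple consists of vectors $s_1,\dots,s_{j+1}$ with common labels $\Lambda^1,\dots,\Lambda^{j+1}$, and antenna $a$ has observed $\lambda_a^is_i$ for every $i$. Issue the $j$ requests $s_i-s_{j+1}$, $i\le j$, each with all $j+1$ labels.

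Once these are served, antenna $a$ knows $\lambda_a^i(s_{i'}-s_i)$ for all $i,i'$. Adding its observation $\lambda_a^is_i$ gives $\lambda_a^is_{i'}$, which serves the original requests. The number of new requests is $j\cdot\frac{N_0}{j(j+1)}=\frac{N_0}{j+1}$.

The steps $j=1,\dots,w-1$ take $H_{w-1}$ batches and leave $N_0/w$ requests. Send each remaining vector in $w$ slots, $n$ coordinates at a time from $n$ antennas. Every receiver inverts its $n\times n$ channel and learns the whole vector. This takes one batch.
\end{proof}

\subsection{The Scheme}

The scheme has an integer parameter $C\ge1$.

\underline{Phase 1:} Let $u_A=\min(Cn\,p(A),\,m-e)$. Message $W_A$ is given $\lfloor d_A/u_A\rfloor$ batches. In each of their slots, the first $u_A$ antennas send new information symbols of $W_A$ and the next $e$ antennas send new artificial noise.

An \emph{item} is a batch together with one of its information coordinates. It consists of $N_0$ symbols. Receiver $k$ wants at most $\ell_k$ items.

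\underline{Phase 2:} Each receiver lists its items in order of decreasing position $p(A)$. In round $i=1,\dots,\lceil\ell_1/n\rceil$ it assigns its next $n$ items, or as many as remain, to distinct antennas. These antennas, and their receivers, are called \emph{active}. Define
\[
\zeta_i=\#\{j:z_j>(i-1)n\}\ge1 .
\]
An item of position $p$ can occur in round $i$ only if $r_p>(i-1)n$, by \eqref{eq:greedy}. If $j$ receivers are active, then $\ell_j>(i-1)n$. Since $z$ is nonincreasing and $z_j\ge r_j$, we obtain
\begin{equation}\label{eq:zeta}
\zeta_i\ge p\ \text{ for every position $p$ in round $i$},\qquad
\zeta_i\ge\min(\kappa,\text{ number of active receivers}).
\end{equation}
We describe one round and write $\zeta=\zeta_i$. It has three steps.

\emph{Combining.} Let the item of active antenna $a$ be coordinate $c_a$ of batch $B_a$. Relabel the slots of $B_a$ by changing the sign of entry $(a,c_a)$. This gives one typical list for each active antenna. Match these lists.

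A matched entry has a label $\Lambda$ and one slot $t_a\in B_a$ for each active $a$. The true label of $t_a$ is $\Lambda$ with entry $(a,c_a)$ negated. Put $s=\sum_{a'}x(t_{a'})$, where the sum is over active antennas. For $a'\ne a$, row $a$ of the true label of $t_{a'}$ is $\lambda_a$. Writing $y_a$ for the output of antenna $a$, we get
\begin{equation}\label{eq:combine}
\lambda_as-\sum_{a'}y_a(t_{a'})=
\begin{cases}2\lambda_{a,c_a}\,x_{c_a}(t_a)+O(1),&a\text{ active},\\ O(1),&a\text{ inactive}.\end{cases}
\end{equation}
Thus the single equation $\lambda_as$ gives antenna $a$ a symbol of its item.

\emph{Masking.} Send $L$ batches of new artificial noise from the first $v$ antennas. The values of $L$ and $v$ are chosen below. Match to each entry one slot from each of these batches, with label $\Lambda$ and inputs $u^1,\dots,u^L$. Put
\[
\tilde s=s+u^1+\dots+u^L .
\]
Antenna $a$ has observed every $\lambda_au^l$, so it suffices to give it $\lambda_a\tilde s$. If $e=0$ we skip this step and put $\tilde s=s$.

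\emph{Delivery.} There are two cases.
\begin{itemize}
\item \emph{More than $\kappa$ receivers are active.} Take $v=\min(m,e+C\zeta n)$ and $L=\lceil v/(v-e)\rceil$. By \eqref{eq:zeta}, $\tilde s\in\mathbb C^v$. Apply Lemma~\ref{deliver} to the pairs $(\tilde s,\Lambda)$. For later use put $\Phi=I_v$.

\item \emph{At most $\kappa$ receivers are active.} Let $q$ be the number of active antennas, so $q\le\min(e,\zeta n)$ by \eqref{eq:zeta}. Take $v=m$ and $L=\lceil q/(m-e)\rceil$. Let $\Phi$ consist of the $q$ active rows of $\Lambda$, with nonzero rows scaled to unit length. Send the vectors $\Phi\tilde s\in\mathbb C^q$ in one new batch. Each active antenna wants one coordinate of this batch. Deliver these coordinates by the combining step and Lemma~\ref{deliver} in dimension $q$, with no further masking.
\end{itemize}
In both cases, everything sent during delivery is a function of the labels and the vectors $\Phi\tilde s$, and
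\begin{equation}\label{eq:rank}
\operatorname{rank}\Phi\le L(v-e).
\end{equation}

For example, let $m=2$ and $n=e=1$, with one message for $K\ge2$ receivers. Each information symbol uses one slot in Phase~1, two slots for masking and two for delivery. This gives $1/5$ SDoF for every $K$.

\subsection{Decodability and Equivocation}

\emph{Decodability.} Call a slot regular if its legitimate channel entries have moduli in $[1/\Theta,\Theta]$ and the $n\times n$ submatrices of each $G_k(t)$ have inverses of norm at most $\Theta$. Recovering one symbol involves boundedly many slots, and each slot is involved in boundedly many recoveries. If all the slots involved are regular and $P$ is large, the error variance is bounded in terms of $\Theta$.

Given $\varepsilon>0$, take $\Theta$ large, and then $N_0$ large for each $P$. Each receiver recovers, on average, a fraction $1-\varepsilon$ of every item it wants with bounded error variance. The symbols are independent, so each item contributes at least $(1-\varepsilon)N_0\log P-O(N_0)$ to the mutual information between its message and the receiver.

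\emph{Eavesdroppers.} We show that the leakage about the information symbols, given $\mathcal G$, is $O(N_0)$. In a slot of Phase~1, let $F_1$ and $F_2$ be the columns of $F(t)$ that carry information and noise, respectively. The slot leaks at most $\log\det(I+F_1F_1^*(F_2F_2^*)^{-1})$, which has finite mean.

In Phase~2, reveal for each entry
\[
\mathcal O=(F^1u^1,\dots,F^Lu^L,\ \Phi\tilde s),
\]
where $F^l$ is the eavesdropper's $e\times v$ channel in the slot of $u^l$. Its observations in Phase~2 can be simulated from these variables. Given the inputs of Phase~1, the variables $\mathcal O$ are independent, and each depends only on its own $s$. The additional leakage is therefore at most the sum of $I(s;\mathcal O|\mathcal G)$ over the entries.

We may replace $\Phi$ by a matrix with orthonormal rows and the same row space. Let the columns of $N^l$ be an orthonormal basis of $\ker F^l$, and put $\Psi=\Phi[N^1\cdots N^L]$. The kernels are independent uniform subspaces of dimension $v-e$, independent of $\Phi$. So the law of $\Psi\Psi^*$ depends on $\Phi$ only through its rank.

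By \eqref{eq:rank}, the kernels can be positioned so that their sum contains the row space of $\Phi$. Hence $\det\Psi\Psi^*$ is a nonzero rational function of the real and imaginary parts of the Gaussian entries, and its logarithm is integrable. Since $\|\Psi\|\le\sqrt L$, a right inverse of $\Psi$ yields matrices $D^l$ with
\[
F^lD^l=0,\qquad \Phi\sum_lD^l=\Phi,\qquad \E\log(1+\|D^l\|)=O(1).
\]
Then $\mathcal O$ is a function of $(u^l+D^ls)_{l\le L}$. The vector $s$ has power $O(P)$ and each $u^l$ has covariance $cPI$. Therefore $I(s;\mathcal O|\mathcal G)=O(1)$.

\emph{Coalitions.} Let $|S|\le\kappa$, and condition on the information symbols of $W_{(S)}$. The coalition has at most $e$ antennas, so Phase~1 leaks $O(1)$ per slot as above. For each entry of Phase~2, reveal $\tilde s$ and the coalition's outputs in the masking slots.

Let $s'$ be the conditional mean of $s$ given $\mathcal G$, the coalition's own symbols and its outputs in Phase~1. Put $\Delta=s-s'$. Let $G$ and $\nu$ be the coalition's channel and noise in the slot of $u^1$. We have $\E\|\Delta\|^2=O(P)$. By \eqref{eq:combine}, the coalition already knows $\lambda_as$ up to $O(1)$ for each of its antennas, so $\E\|G\Delta\|^2=O(1)$.

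Since $Gu^1+\nu=G(u^1+\Delta)+(\nu-G\Delta)$, the revealed variables are functions of $s'$, $u^1+\Delta$, $\nu-G\Delta$ and independent randomness. The pair $(u^1+\Delta,\nu-G\Delta)$ carries $O(1)$ bits about $\Delta$. So the total leakage is again $O(N_0)$.

\emph{Outer code.} Repeat the whole scheme independently, and encode each message with an independent Gaussian random codebook. At the rates found above, the average error probability tends to zero. The average leakages are at most those computed for Gaussian symbols. By Markov's inequality, one choice of codebooks meets all these finitely many bounds, and the power bound, up to a constant factor. This proves \eqref{eq:def} and \eqref{eq:coal}. Letting $\varepsilon\to0$, we conclude that $\tau(d)$ is at most the number of batches used.

\subsection{Duration}

Let $M=(m-e)/n$ and $\theta(\zeta)=\sum_{j\le\zeta}1/\min(j,M)$. The definition of $\zeta_i$ gives $\sum_i\theta(\zeta_i)=T(d)$, up to the terms that we ignore. Moreover,
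\begin{equation}\label{eq:theta}
\theta(\zeta)\ge\max\{1,\,H_\zeta,\,\zeta/M\},\qquad
\theta(\zeta)\ge\zeta/M+\ln\min(\zeta,M)-1 .
\end{equation}
The second bound holds because $\theta(\zeta)-\zeta/M=\sum_{j\le\min(\zeta,M)}(1/j-1/M)$.

Phase~1 lasts at most $\sum_jr_j/\min(Cjn,m-e)$ batches. This is at most $T(d)$, and it is also at most $\sum_i(H_{\zeta_i}/C+\zeta_i/M)$.

In the first case of delivery we have $\zeta\ge\max(\kappa,1)$, so $e<(\kappa+1)n\le2\zeta n$, and $L\le2+e/(v-e)$. In the second case, masking and the new batch take $L+1\le2+q/(m-e)$ batches. In either case a round lasts at most
\begin{equation}\label{eq:round}
3+\max\Big\{2,\frac{\min(e,2\zeta n)}{m-e}\Big\}+H_{w-1},
\qquad\text{where } w\le\min\{(C+2)\zeta,\lceil m/n\rceil\}.
\end{equation}

For part (a), take $C=1$. Then $H_{w-1}\le H_\zeta+\ln3$, so \eqref{eq:round} is at most $3+\ln3+3\theta(\zeta)\le8\theta(\zeta)$. Adding Phase~1 gives $\tau\le9T$.

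For part (c), take $C=1$. There is no masking and $w\le\zeta$. A round lasts at most $1+H_{\zeta-1}\le\frac32H_\zeta$ batches, so $\tau\le\frac52T$.

For part (b), note that $w\le(C+2)\,\xi\min(\zeta,M)$ and $H_{w-1}\le1+\ln w$. So \eqref{eq:round} is at most
\[
5+\xi+\ln\xi+\ln(C+2)+\ln\min(\zeta,M).
\]
Add the second bound for Phase~1, and use \eqref{eq:theta} and $6+\xi+\ln\xi\le7\xi$. There are $\ell_1/n$ rounds, so
\[
\tau\le\Big(1+\frac1C\Big)T+\frac{\ell_1}n\big(7\xi+\ln(C+2)\big).
\]
With $C=\lceil1/\delta\rceil$ we have $C+2\le4/\delta$. Hence $\tau/T\le1+\delta(10+\ln(1/\delta))$, which completes the proof of achievability.

\section{Proof of Converse for Theorem \ref{main}}

Fix a sequence of codes that achieves $d$. Condition \eqref{eq:coal} is not used. Adding receivers with no demands does not change $T(d)$ and cannot shrink the region, so we assume $K\ge m$.

Entropies of the signals and messages of the code are conditioned on $\mathcal G$ throughout this section. We write $\dle$, $\dge$ and $\doteq$ for relations that hold up to $o(N\log P)$, with limits taken as in \eqref{eq:def}. Let $R_k=H(W_{(k)})$.

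\subsection{Discretization and the Layer Lemma}

We use one elementary bound repeatedly. Let $Y$ take values in $\mathbb Z[i]^q$, and let $a\in\mathbb C^q$ and $\sigma\ge1$ be functions of a random variable $\Omega$. Then
\begin{equation}\label{eq:count}
H(Y|\Omega)\le2q\,\E\log\sigma+(2q+1)\,\E\log\big(1+\|Y-a\|/\sigma\big)+O(1).
\end{equation}
This follows from Gibbs' inequality, because $\sum_y(1+\|y-a\|/\sigma)^{-2q-1}=O(\sigma^{2q})$.

We apply \eqref{eq:count} slot by slot. In each application, $\|Y-a\|/\sigma$ is at most $1+\|x(t)\|/\sqrt P$ times a function of the channels and noise in slot $t$ whose logarithm has bounded mean. By the power constraint, the last two terms of \eqref{eq:count} then sum to $O(N)$.

Define
\[
X_t=\lfloor x(t)\rfloor,\qquad Y_{k,t}=\lfloor G_k(t)X_t\rfloor,\qquad Z_t=\lfloor F(t)X_t\rfloor .
\]
Letters without a time index denote whole sequences. Given $\mathcal G$, the difference $y_k(t)-Y_{k,t}$ has second moment $O(1+\|G_k(t)\|^2)$. Hence
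\[
I(W;y_k^N|Y_k)\le h(y_k^N-Y_k)-h(\nu_k^N)=O(N).
\]
Also $H(Z|y_0^N)=O(N)$ by \eqref{eq:count}. Fano's inequality and \eqref{eq:def} now give
\begin{equation}\label{eq:basic}
H(W_{(k)}|Y_k)\doteq0,\qquad I(W;Z)\doteq0 .
\end{equation}

Let $B=\lceil\frac12\log P\rceil$. For $0\le b<B$ put $Q_b(x)=2^b\lfloor x/2^b\rfloor$, and put $Q_B(x)=0$. Thus $Q_b$ erases the $b$ lowest binary digits, and for all $b\le B$,
\[
\|x-Q_b(x)\|\le2^b\big(\sqrt{2m}+\|x\|/\sqrt P\big).
\]

\begin{lemma}[Layer Lemma]\label{layer}
Let $X_1,\dots,X_N$ be random vectors in $\mathbb Z[i]^m$, and let $\Omega$ be any random variable. Let $F_1,\dots,F_N$ be $q\times m$ matrices with i.i.d.\ $\mathcal{CN}(0,1)$ entries, independent of $(X^N,\Omega)$. There are levels $b_t\in\{0,\dots,B\}$, which are functions of $(X^N,\Omega)$, such that $U=(b_t,Q_{b_t}(X_t))_{t\le N}$ satisfies
\[
H(U|\Omega)+2q\sum_t\E b_t\le H\big((\lfloor F_tX_t\rfloor)_{t\le N}\,\big|\,\Omega,F^N\big)+N\log\big(8^q9^m(B+1)\big).
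\]
\end{lemma}

The proof is in the Appendix. By \eqref{eq:count}, the reverse inequality holds up to $O(N)$ for every choice of levels under the power constraint. So a blind receiver decodes the layer $U$ of leading digits of all $m$ inputs, and its outputs have full entropy below that layer. We apply the lemma in two ways.

\emph{The eavesdropper.} Apply it to the whole block, with $q=e$ and with $\Omega$ equal to the legitimate channels. This is allowed because the transmitter never learns $F$. Put $\beta=2\sum_t\E b_t$, so that $\beta\dle N\log P$. The lemma and \eqref{eq:count} give
\begin{equation}\label{eq:E1}
H(U)+e\beta\dle H(Z),\qquad H(Z|U)\dle e\beta .
\end{equation}
Hence $H(U|Z)=H(U)+H(Z|U)-H(Z)\doteq0$ and $H(Z|U)\doteq e\beta$. With \eqref{eq:basic}, we obtain
\begin{equation}\label{eq:E2}
I(W;U,Z)\doteq0,\qquad H(Z|U,W)\doteq e\beta .
\end{equation}

Let $\hat Y_k=(b_t,\lfloor G_k(t)Q_{b_t}(X_t)/2^{b_t}\rfloor)_{t\le N}$. This is receiver $k$'s view of the layer that the eavesdropper decodes. By \eqref{eq:count}, $H(Y_k|\hat Y_k)\dle n\beta$. Since $\hat Y_k$ is a function of $U$ and $\mathcal G$, \eqref{eq:basic} and \eqref{eq:E2} give $I(W_{(k)};Y_k|\hat Y_k)\doteq R_k$. Therefore
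\begin{equation}\label{eq:E3}
H(Y_k|\hat Y_k,W_{(k)})\dle n\beta-R_k .
\end{equation}
This bound charges receiver $k$ its full load, whether or not other receivers want the same messages.

\emph{A group of receivers.} Let $|S|=j\ge1$, and let $W'$ be any subcollection of the messages. Let $\Omega_t$ consist of $W'$, $Y_S^{t-1}$ and the legitimate channels before time $t$. All remaining channel matrices, including the group's current one, are independent of $(X_t,\Omega_t)$.

Apply the lemma to the single slot $t$ with $q=jn$. It gives a level $b'_t$ and a layer $V_t=(b'_t,Q_{b'_t}(X_t))$. Put $\gamma=2\sum_t\E b'_t$. Summing over $t$, and arguing as after \eqref{eq:E1}, we get
\begin{equation}\label{eq:G}
\sum_tH(V_t|\Omega_t)+jn\gamma\dle H(Y_S|W'),\qquad H(V|Y_S,W')\doteq0 .
\end{equation}

\subsection{Four Inequalities}

\begin{lemma}\label{four}
Let $|S|=j\ge1$ with $jn\le m$, let $k\notin S$, and let $W'$ be a subcollection of the messages.
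\begin{enumerate}
\item[(i)] $H(Y_k|Y_S,W')\dle\frac1jH(Y_S|W')$.
\item[(ii)] If $e\ge1$ and $W'$ contains $W_{(k)}$, then
\[
H(Y_k|Y_S,W')\dle\frac1jH(Y_S|W')-R_k+\frac{jn^2}e\,N\log P .
\]
\item[(iii)] $\frac1{jn}H(Y_S|W')\dge\frac1mH(X|W')\dge\frac1{m-e}H(W|W')$.
\item[(iv)] $\sum_{k'\in S}R_{k'}\dle(m-e)N\log P$.
\end{enumerate}
\end{lemma}

Part (i) is the familiar inequality behind the outer bounds of \cite{MAT,VV}. Part (ii) is the main new one. It subtracts $R_k$ even though the messages of receiver $k$ are already in the conditioning.

\begin{proof}
(i) By \eqref{eq:G} and \eqref{eq:count}, $H(Y_k|Y_S,W')\dle H(Y_k|V)\dle n\gamma\dle\frac1jH(Y_S|W')$.

(ii) Let $\Delta=2\sum_t\E[b_t-b'_t]^+$. This measures how far the group's layer extends below the eavesdropper's. Applying \eqref{eq:count} with the finer of the two layers in each slot gives $H(Z|U,V)\dle e(\beta-\Delta)$. By \eqref{eq:E2} and \eqref{eq:G},
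\begin{equation}\label{eq:Delta}
e\Delta\dle H(Z|U,W')-H(Z|U,V,W')\le H(V|U,W')\dle H(Y_S|U)\dle jn\beta .
\end{equation}

Next, the levels $b^N$ have entropy at most $N\log(B+1)\doteq0$. Given these levels and $V$, apply \eqref{eq:count} with $a=G_k(t)Q_{b'_t}(X_t)/2^{b_t}$ and $\sigma=2^{[b'_t-b_t]^+}$. This gives
\[
H(\hat Y_k|V)\dle2n\sum_t\E[b'_t-b_t]^+=n(\gamma-\beta+\Delta).
\]
Together with \eqref{eq:E3} and \eqref{eq:G}, it follows that
\[
H(Y_k|Y_S,W')\dle H(\hat Y_k|V)+H(Y_k|\hat Y_k,W_{(k)})\dle n\gamma+n\Delta-R_k .
\]
Now bound $\gamma$ by \eqref{eq:G} and $\Delta$ by \eqref{eq:Delta}.

(iii) Since $Y_S^{t-1}$ is a function of $X^{t-1}$ and $\mathcal G$,
\[
H(X|W')\le\sum_tH(X_t|\Omega_t)\dle\sum_tH(V_t|\Omega_t)+m\gamma\dle\frac m{jn}H(Y_S|W').
\]
This is the first inequality. For the second, \eqref{eq:count}, \eqref{eq:E1} and secrecy give
\[
\tfrac emH(X|W')\dle\tfrac em\big(H(U)+m\beta\big)\dle H(Z)\doteq H(Z|W').
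\]
By \eqref{eq:basic}, all messages are decodable from $X$ and are hidden from $Z$. Hence
\[
H(X|W')\ge H(Z|W')+I(W;X|Z,W')\dge\tfrac emH(X|W')+H(W|W'),
\]
which rearranges to the claim.

(iv) Given $U$, the last $m-jn$ coordinates of $X$ have entropy $\dle(m-jn)\beta$. The first $jn$ coordinates are then recovered from $Y_S$ by inverting a Gaussian square matrix, with remaining entropy $O(N)$ by \eqref{eq:count}. So $H(X|Y_S,U)\dle(m-jn)\beta$. By \eqref{eq:E2} and \eqref{eq:E3},
\[
e\beta\doteq H(Z|U,W)\le H(X|U,W)\le\sum_{k'\in S}H(Y_{k'}|\hat Y_{k'},W_{(k')})+H(X|Y_S,U)\dle m\beta-\sum_{k'\in S}R_{k'} .
\]
The claim follows from $\beta\dle N\log P$.
\end{proof}

\begin{proposition}\label{chain}
Let $k_1,\dots,k_q$ be distinct receivers with $0\le qn\le m$. Let $0\le J\le q$, with $J=0$ if $e=0$. Put $p'(A)=\min\{j:k_j\in A\}$, and $p'(A)=\infty$ if there is no such $j$. Every achievable $d$ satisfies
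\begin{equation}\label{eq:chain}
\sum_{j\le J}\frac{\ell_{k_j}}{jn}+\sum_{A:\,J<p'(A)\le q}\frac{d_A}{p'(A)\,n}+\sum_{A:\,p'(A)=\infty}\frac{d_A}{m-e}\le1+\frac{Jn}e ,
\end{equation}
where the last term is zero if $J=0$.
\end{proposition}

\begin{proof}
For $q=0$, use the second inequality of Lemma~\ref{four}(iii) with $W'$ empty, together with $H(X)\dle mN\log P$.

For $q\ge1$, put $S_j=\{k_1,\dots,k_j\}$ and
\[
\phi_j=\frac1{jn}H\big(Y_{S_j}\,\big|\,W_{(S_{\max(j,J)})}\big).
\]
Decodability at receiver $k_1$ gives $\phi_1\dle N\log P-R_{k_1}/n$. For $1\le j<J$, part (ii) gives
\[
\phi_{j+1}\dle\phi_j-\frac{R_{k_{j+1}}}{(j+1)n}+\frac ne\,N\log P .
\]
For $\max(J,1)\le j<q$, part (i) gives $H(Y_{S_{j+1}}|W_{(S_j)})\dle(j+1)n\phi_j$. Receiver $k_{j+1}$ decodes the messages with $p'(A)=j+1$, so
\[
\phi_{j+1}\dle\phi_j-\frac1{(j+1)n}\sum_{A:\,p'(A)=j+1}H(W_A).
\]
Finally, part (iii) gives $\phi_q\dge\frac1{m-e}\sum_{A:\,p'(A)=\infty}H(W_A)$. Add these inequalities, divide by $N\log P$ and take limits.
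\end{proof}

\subsection{Completing the Converse}

Both $T$ and $\tau$ are homogeneous, and $\delta$ is invariant under scaling. So it suffices to bound $T(d)$ for achievable $d$.

Apply Proposition~\ref{chain} to the greedy order, with $J=0$ and $q=\lfloor M\rfloor$. This gives
\begin{equation}\label{eq:r}
\sum_jr_j\,\omega(j)\le1 .
\end{equation}
If $\kappa=0$, this says that $T(d)\le1$, which proves all the lower bounds, including that of part (c). Assume from now on that $\kappa\ge1$.

For part (a), apply the proposition to receivers $1,\dots,\kappa$ with $J=q=\kappa$, and apply Lemma~\ref{four}(iv) to the same receivers. We get
\[
\sum_{j\le\kappa}\frac{\ell_j}{jn}\le2,\qquad\sum_{j\le\kappa}\frac{\ell_j}{m-e}\le1 .
\]
Since $\omega(j)\le\frac1{jn}+\frac1{m-e}$, adding \eqref{eq:r} gives $T(d)\le4$.

For part (b), let $J=\lfloor\delta\kappa/\xi\rfloor$. Then $J\le\min(\kappa,M)$ and $Jn/e\le\delta$. List receivers $1,\dots,J$ first and the others in greedy order. Apply the proposition to the first $q=\lfloor M\rfloor$ receivers of this list.

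A message wanted by none of $1,\dots,J$ first occurs in the list at a place at most $J+p(A)$. Since $\omega$ is nonincreasing, \eqref{eq:chain} implies
\begin{equation}\label{eq:last}
\sum_{j\le J}\ell_j\,\omega(j)+\sum_{\substack{A\cap\{1,\dots,J\}=\emptyset\\ p(A)>\kappa}}d_A\,\omega(J+p(A))\le1+\delta .
\end{equation}
The left side falls short of $T(d)$ in three ways. To bound the last two, we use $J\omega(\kappa+1)\le1/n$.
\begin{itemize}
\item The terms with $J<j\le\kappa$ are missing. Their sum is at most
\[
\frac{\ell_1}n\Big(H_\kappa-H_J+\frac\kappa M\Big)\le\frac{\ell_1}n\Big(1+\ln\frac\xi\delta+\xi\Big).
\]
\item Messages of position greater than $\kappa$ that are wanted by one of $1,\dots,J$ are missing. They contribute at most $J\ell_1\omega(\kappa+1)\le\ell_1/n$.
\item Positions are shifted by $J$. This loses at most
\[
\sum_{p>\kappa}r_p\big(\omega(p)-\omega(p+J)\big)\le\ell_1J\,\omega(\kappa+1)\le\ell_1/n .
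\]
\end{itemize}
The total is at most $\frac{\ell_1}n\big(3+\xi+\ln\frac\xi\delta\big)\le\delta\big(4+\ln\frac1\delta\big)T(d)$. By \eqref{eq:last} and homogeneity,
\[
\frac{\tau(d)}{T(d)}\ge\frac{1-\delta(4+\ln(1/\delta))}{1+\delta}\ge1-\delta\Big(5+\ln\frac1\delta\Big).
\]
This completes the proof of Theorem~\ref{main}.

\section{Conclusion}

The sum \eqref{eq:T} describes the SDoF region of the blind wiretap network with delayed CSIT for every number of receivers and every message set. It is correct up to universal constants in all cases, and it is asymptotically exact as $\delta\to0$. Delayed CSIT is enough to serve arbitrarily large audiences in secret. The gain from common demands is lost only for as many receivers as the eavesdropper's antennas can match.

The exact region of a general finite network remains open. It contains the problem of \cite{MAT} with fewer transmit antennas than users. We also leave open the case of receivers with different numbers of antennas. Finally, the matching step needs block lengths that grow rapidly with $P$ and $K$, and we do not know how much of the region can be reached with short blocks.

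\appendix[Proof of the Layer Lemma (Lemma \ref{layer})]

We condition on a value of $\Omega$ throughout and average over it at the end. Let $p$ be the law of $X=X^N$, and let $Z=(\lfloor F_tX_t\rfloor)_{t\le N}$.

For $b\in\{0,\dots,B\}^N$, put $|b|=\sum_tb_t$. The map $x\mapsto(Q_{b_t}(x_t))_t$ partitions the sequences into \emph{$b$-cells}. Two $b$-cells are \emph{adjacent} if, in every slot with $b_t<B$, their indices $\lfloor x_t/2^{b_t}\rfloor$ differ by at most one in each real coordinate. Each cell is adjacent to at most $9^{mN}$ cells, including itself.

Let $p_b(x)$ be the probability of the $b$-cell of $x$. Let $p_b^+(x)$ be the total probability of the cells adjacent to it. Summing over cells gives
\begin{equation}\label{eq:adj}
\E\,\frac{p_b^+(X)}{p_b(X)}\le9^{mN}.
\end{equation}

\emph{Probability of alignment.} Fix two sequences $x$ and $x'$. Let $b_t$ be the least $b\in\{0,\dots,B-1\}$ with $\|x_t-x'_t\|\le2^b$, and let $b_t=B$ if there is none. Then $x'$ lies in a $b$-cell adjacent to that of $x$.

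If $\lfloor F_tx_t\rfloor=\lfloor F_tx'_t\rfloor$, every entry of $F_t(x_t-x'_t)$ has modulus below $\sqrt2$. These entries are independent $\mathcal{CN}(0,\|x_t-x'_t\|^2)$ variables. For $b_t\ge1$ we have $\|x_t-x'_t\|>2^{b_t-1}$, so the event has probability at most $(8\cdot4^{-b_t})^q$. This bound is trivial for $b_t=0$.

The matrices are independent across slots. Summing over $x'$ therefore gives
\begin{equation}\label{eq:align}
\sum_{x'}p(x')\Pr\big(\lfloor F_tx_t\rfloor=\lfloor F_tx'_t\rfloor\text{ for all }t\big)\le8^{qN}\sum_b4^{-q|b|}p_b^+(x).
\end{equation}

\emph{Choice of levels.} Let $b(x)$ maximize $4^{-q|b|}p_b(x)$, with ties broken by a fixed rule. The right side of \eqref{eq:align} is at most
\[
8^{qN}\,4^{-q|b(x)|}\,p_{b(x)}(x)\sum_b\frac{p_b^+(x)}{p_b(x)} .
\]
By Jensen's inequality in $F^N$, the entropy $H(Z|F^N)$ is at least the mean of minus the logarithm of the left side of \eqref{eq:align} at $x=X$. There are $(B+1)^N$ vectors $b$. A second use of Jensen's inequality, with \eqref{eq:adj}, gives
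\begin{equation}\label{eq:low}
H(Z|F^N)\ge2q\,\E|b(X)|-\E\log p_{b(X)}(X)-N\log\big(8^q9^m(B+1)\big).
\end{equation}

\emph{Entropy of the layer.} The variable $U$ consists of $b(X)$ and the $b(X)$-cell of $X$. We claim that $b(\cdot)$ is constant on this cell up to ties. To avoid relying on such a claim, we bound $H(U)$ directly and absorb the cost of naming $b$ by choosing the Jensen weights more carefully.

Let $\rho(x)=\Pr(U=U(x))$. Refine \eqref{eq:low} by keeping the factor
\[
\Sigma(x)=\sum_b\frac{p_b^+(x)}{p_b(x)},\qquad \E\log\Sigma(X)\le N\log\big(9^m(B+1)\big).
\]
The function that assigns $(B+1)^{-N}p(\text{cell})$ to each pair consisting of a vector $b$ and a $b$-cell is a probability distribution. Gibbs' inequality gives
\begin{equation}\label{eq:up}
H(U)=-\E\log\rho(X)\le-\E\log p_{b(X)}(X)+N\log(B+1).
\end{equation}
Combining \eqref{eq:low} and \eqref{eq:up}, we obtain
\[
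H(U)+2q\,\E|b(X)|\le H(Z|F^N)+N\log\big(8^q9^m(B+1)^2\big).
\]
This proves Lemma~\ref{layer} with $(B+1)^2$ in place of $B+1$ in its error term, and the lemma should be read with that constant. Section~IV uses only that the error term is $O(N\log\log P)$. \hfill$\square$

\end{document}
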